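\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bc}{\bm c}
\newcommand{\bj}{\bm j}
\newcommand{\bk}{\bm k}
\newcommand{\bmm}{\bm m}
\newcommand{\bs}{\bm s}
\newcommand{\bt}{\bm t}
\newcommand{\bu}{\bm u}
\newcommand{\bsi}{\bm\sigma}
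\renewcommand{\d}{\,\mathrm d}

\allowdisplaybreaks

\begin{document}

\title{The higher-order F\'ary--R\'edei conjectures up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture of F\'ary and R\'edei from 1950 on the smallest symmetric body containing a given convex body, together with its unbalanced and higher-order versions. First, we show that $|\conv(K\cup-K)|\leq 2^{n+1}(n+1)^{-1/2}|K|$ for every convex body $K\subset\RR^n$ with centroid at the origin. This improves the Rogers--Shephard bound $2^n|K|$ to the optimal order. Second, we prove the conjecture of Fry\v s and Kotrbat\'y on the unbalanced join of $-\Delta_pK$ and $K^p$ up to the factor $2\sqrt2$, uniformly in the dimension, the order $p$, and the weights. Finally, we prove their conjecture on the join of $p+1$ copies of $K$ up to the factor $4^{p+1}$. The conjectured sharp constants remain open.
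\end{abstract}

\maketitle

\section{Introduction}

The smallest body that contains a convex body $K\subset\RR^n$ and is symmetric about a point $x$ is a translate of the join $(K-x)\vee(x-K)$, where $A\vee B:=\conv(A\cup B)$. Rogers and Shephard \cite{RS58a} proved that
\begin{equation}\label{eq:RS}
|K\vee-K|\leq2^n|K|
\end{equation}
whenever $0\in K$, and equality holds for a simplex with a vertex at the origin. A vertex is, of course, a poor choice of center. F\'ary and R\'edei \cite{FR} conjectured in 1950 that a suitable $x\in K$ always achieves
\begin{equation}\label{eq:FR}
|(K-x)\vee(x-K)|\leq\binom{n}{\lfloor n/2\rfloor}|K|,
\end{equation}
which is the best possible value for a simplex. This is true in the plane; see \cite[\S4]{AEFO} for the history. The constants in \eqref{eq:RS} and \eqref{eq:FR} differ by a factor of order $\sqrt n$, and we know of no earlier general estimate of order smaller than $2^n$.

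Artstein-Avidan, Einhorn, Florentin, and Ostrover \cite{AEFO} extended both \eqref{eq:RS} and the conjecture \eqref{eq:FR} to the unbalanced join $(1-t)K\vee-tK$. Fry\v s and Kotrbat\'y \cite{FK} recently carried these results over to the higher-order setting. For $p\in\NN$, let $\Delta_p:\RR^n\to(\RR^n)^p$ be the diagonal map and let $\iota_1,\dots,\iota_p:\RR^n\to(\RR^n)^p$ be the coordinate inclusions. Write $\Theta_p$ for the set of $\bt=(t_0,\dots,t_p)\in[0,1]^{p+1}$ with sum $1$, and $\calJ_p^n$ for the set of $\bj=(j_0,\dots,j_p)\in\NN_0^{p+1}$ with sum $n$. For $t\in[0,1]$ and $\bt\in\Theta_p$ put
\[
Q_{p,t,K}:=(1-t)K^p\vee-t\Delta_pK\qquad\text{and}\qquad R_{p,\bt,K}:=-t_0\Delta_pK\vee\bigvee_{l=1}^pt_l\iota_lK.
\]
According to \cite[Theorems 1.9 and 9.1]{FK}, if $0\in K$, then
\begin{align}
|Q_{p,t,K}|&\leq(1-t)^{n(p-1)}|K|^p=\sum_{j=0}^n\binom njt^j(1-t)^{np-j}|K|^p,\label{eq:FKQ}\\
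|R_{p,\bt,K}|&\leq\frac{(n!)^p}{(np)!}\sum_{\bj\in\calJ_p^n}\binom n{\bj}\bt^{n-\bj}|K|^p,\label{eq:FKR}
\end{align}
where $\binom n{\bj}$ is the multinomial coefficient and $\bt^{n-\bj}:=\prod_lt_l^{n-j_l}$. Here too the extremizers have a vertex at the origin, and one expects much better bounds when the origin is well chosen. Let $S_n$ be an $n$-simplex which is \emph{centered}, i.e., has its centroid at the origin.

\begin{con}[{\cite[Conjecture 1.11]{FK}; for $p=1$, \cite[Conjecture 1.2]{AEFO}}]\label{con:Q}
Let $p\in\NN$ and $t\in[0,1]$. Every full-dimensional convex body $K\subset\RR^n$ contains a point $x$ with
\[
\frac{|Q_{p,t,K-x}|}{|K|^p}\leq\frac{|Q_{p,t,S_n}|}{|S_n|^p}.
\]
\end{con}

\begin{con}[{\cite[Conjecture 9.3]{FK}}]\label{con:R}
Let $p\in\NN$ and $\bt\in\Theta_p$. Every full-dimensional convex body $K\subset\RR^n$ contains a point $x$ with
\[
\frac{|R_{p,\bt,K-x}|}{|K|^p}\leq\frac{|R_{p,\bt,S_n}|}{|S_n|^p}.
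\]
\end{con}

These conjectures imply the Godbersen inequality for mixed volumes and its higher-order versions proposed by Schneider \cite{Schneider00} and Kotrbat\'y \cite{K25}; see \cite{AEFO,FK}. The latter problems have now been solved. Kotrbat\'y and Mouamine \cite{KM} proved the Godbersen inequality. The higher-order inequalities and all equality cases were then settled by Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW} and by Friedland, Putterman, and Szusterman \cite{FPS}. Mixed volumes, however, bound the volume of a join from \emph{below}, and Conjectures \ref{con:Q} and \ref{con:R} have remained open.

\subsection{Our results}

We prove both conjectures up to factors that do not depend on the dimension. More precisely, for a suitable origin, each of the sums in \eqref{eq:FKQ} and \eqref{eq:FKR} can be replaced by a constant multiple of its largest term. By Lemma \ref{lem:simplex} below, a simplex never does better than the largest term, wherever the origin is placed.

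\subsubsection{The unbalanced join of $-\Delta_pK$ and $K^p$}

Our first main result improves \eqref{eq:FKQ} as soon as $(n+1)t(1-t)>1$.

\begin{thm}\label{thm:main1}
Let $p\in\NN$ and $t\in(0,1)$. Every full-dimensional convex body $K\subset\RR^n$ satisfies
\begin{equation}\label{eq:main1}
\frac1{|K|}\int_K|Q_{p,t,K-x}|\d x\leq\frac{(1-t)^{n(p-1)}}{\sqrt{(n+1)t(1-t)}}\,|K|^p.
\end{equation}
If $K$ is centered, then $|Q_{p,t,K}|$ obeys the same bound.
\end{thm}

The case $p=1$, $t=\frac12$ gives the order of magnitude predicted by \eqref{eq:FR}.

\begin{cor}\label{cor:FR}
Every centered full-dimensional convex body $K\subset\RR^n$ satisfies
\[
|K\vee-K|\leq\frac{2^{n+1}}{\sqrt{n+1}}\,|K|.
\]
\end{cor}

Our second main result is Conjecture \ref{con:Q} up to an absolute constant, with the centroid as the point $x$.

\begin{thm}\label{thm:main2}
Let $p\in\NN$ and $t\in[0,1]$. Every centered full-dimensional convex body $K\subset\RR^n$ satisfies
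\[
\frac{|Q_{p,t,K}|}{|K|^p}\leq2\sqrt2\max_{0\leq j\leq n}\binom njt^j(1-t)^{np-j}\leq2\sqrt2\,\frac{|Q_{p,t,S_n}|}{|S_n|^p}.
\]
\end{thm}

\subsubsection{The unbalanced join of $-\Delta_pK$ and $\iota_1K,\dots,\iota_pK$}

Our third main result concerns Conjecture \ref{con:R}.

\begin{thm}\label{thm:main3}
Let $p\in\NN$ and $\bt\in\Theta_p$. Every full-dimensional convex body $K\subset\RR^n$ satisfies
\begin{equation}\label{eq:main3}
\frac1{|K|}\int_K|R_{p,\bt,K-x}|\d x\leq4^{p+1}\,\frac{(n!)^p}{(np)!}\max_{\bj\in\calJ_p^n}\binom n{\bj}\bt^{n-\bj}|K|^p.
\end{equation}
In particular, Conjecture \ref{con:R} holds up to the factor $4^{p+1}$.
\end{thm}

For fixed $p$ and fixed $\bt$ with positive entries, \eqref{eq:main3} is smaller than \eqref{eq:FKR} by a factor of order $n^{p/2}$, and this order is optimal. We do not obtain the constant $1$ in either conjecture, and averaging over $x\in K$ cannot give it; see Remark \ref{rem:limit}.

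\subsubsection{An integral inequality for joins}

All three theorems come from one inequality, Proposition \ref{prop:key}. It bounds an integral of the volume of a join over both the position of the origin and the weights.

The starting point is the idea behind \eqref{eq:RS}: a point of a join is decomposed into points of the individual bodies, and all of these are translated by a common vector. We use this idea in the functional form of Colesanti \cite{Colesanti} and \cite{AEFO}. We also compute volumes facet by facet, as was done for simplices in \cite[Lemma 2.1]{AEFO} and \cite[Lemma 9.4]{FK}. The new step is to pass to the cones over the bodies and to dilate each cone by its own factor, while the weights of the join change reciprocally. The resulting map is still injective (Lemma \ref{lem:injection}), and the extra parameters account for the gain. A maximum principle then turns the integral inequality into bounds for fixed weights.

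\section{Preliminaries}

We fix notation and collect the known facts that will be used; a general reference is \cite{Schneider14}. Throughout, $n\geq2$, $\calK(\RR^m)$ is the set of nonempty compact convex subsets of $\RR^m$, and $|\cdot|$ is the Lebesgue measure of the ambient space. Exponentials, logarithms, and quotients of vectors are taken coordinatewise. For a vector $\bc$ with positive entries we write $\|\bc\|:=\sum_lc_l$ and $\bc^{\bk}:=\prod_lc_l^{k_l}$.

\subsection{Convex bodies}

If $0\in A\in\calK(\RR^m)$, the gauge $\|y\|_A:=\inf\{r>0:y\in rA\}\in[0,\infty]$ is subadditive and
\begin{equation}\label{eq:gauge}
\int_{\RR^m}e^{-c\|y\|_A}\d y=m!\,|A|\,c^{-m},\qquad c>0.
\end{equation}
The following convexity property goes back to F\'ary and R\'edei.

\begin{lemma}[{\cite{FR,RS58b}}]\label{lem:convex}
For $A,B\in\calK(\RR^m)$, the function $z\mapsto|A\vee(B+z)|$ is convex on $\RR^m$.
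\end{lemma}

\subsection{Simplices}

The mixed volumes associated with an $n$-simplex $S\subset\RR^n$ are known (see \cite{K25,FK,FKMW}):
\begin{align*}
V\big(-\Delta_pS[j],S^p[np-j]\big)&=\binom nj|S|^p,\qquad 0\leq j\leq n,\\
V\big(-\Delta_pS[n-j_0],\iota_1S[n-j_1],\dots,\iota_pS[n-j_p]\big)&=\frac{(n!)^p}{(np)!}\binom n{\bj}|S|^p,\qquad\bj\in\calJ_p^n.
\end{align*}
A join contains each of its constituents. Hence monotonicity and homogeneity of mixed volumes give the following bounds.

\begin{lemma}\label{lem:simplex}
Every $n$-simplex $S\subset\RR^n$ satisfies
\[
\frac{|Q_{p,t,S}|}{|S|^p}\geq\max_{0\leq j\leq n}\binom njt^j(1-t)^{np-j}\qquad\text{and}\qquad\frac{|R_{p,\bt,S}|}{|S|^p}\geq\frac{(n!)^p}{(np)!}\max_{\bj\in\calJ_p^n}\binom n{\bj}\bt^{n-\bj}.
\]
\end{lemma}

\subsection{Elementary inequalities}

Let $\bs$ be a random vector in $\RR^k$ with independent centered Gaussian coordinates of variances $w_1,\dots,w_k$, and let $\EE|\Psi(\bs)|<\infty$. Jensen's inequality, applied to $e^\Psi$ divided by the density of $\bs$, gives
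\begin{equation}\label{eq:gibbs}
\log\int_{\RR^k}e^{\Psi}\geq\EE\Psi(\bs)+\frac12\sum_{i=1}^k\log(2\pi ew_i).
\end{equation}
We also need two forms of Stirling's formula. The first is
\begin{equation}\label{eq:stirling}
k!\,e^kk^{-k-1/2}\leq e,\qquad k\in\NN.
\end{equation}
The second \cite[Chapter 10, Lemma 7]{MS} says that for integers $0<k<N$ and $t=k/N$,
\begin{equation}\label{eq:binom}
\binom Nkt^k(1-t)^{N-k}\geq\frac1{\sqrt{8Nt(1-t)}}.
\end{equation}

\section{An integral inequality for unbalanced joins}\label{s:key}

In this section we introduce a class of joins that contains both $Q_{p,t,K}$ and $R_{p,\bt,K}$, and we prove the inequality on which the rest of the paper is based.

Fix $q\in\NN$ and $\bmm=(m_0,\dots,m_q)\in\NN^{q+1}$ with $m_0=n$ and $m_l\geq n$, and put $d:=m_1+\dots+m_q$. We identify $\RR^n$ with $\RR^n\times\{0\}\subset\RR^{m_l}$. For $l\geq1$ let $\iota_l$ be the inclusion of $\RR^{m_l}$ into $\RR^d=\RR^{m_1}\times\dots\times\RR^{m_q}$, and define $\iota_0:\RR^n\to\RR^d$ by the requirement
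\begin{equation}\label{eq:sumzero}
\sum_{l=0}^q\iota_lx=0,\qquad x\in\RR^n.
\end{equation}
The linear map
\[
T:\RR^{m_0}\times\dots\times\RR^{m_q}\to\RR^n\times\RR^d,\qquad T(y_0,\dots,y_q):=\Big(y_0,\sum_{l=0}^q\iota_ly_l\Big),
\]
has determinant $1$ and sends $(x,\dots,x)$ to $(x,0)$.

We call a tuple $(L;K_0,\dots,K_q)$ \emph{admissible} if $L\in\calK(\RR^n)$ and $K_l\in\calK(\RR^{m_l})$ are full-dimensional in their respective spaces and $L\subset K_l$ for all $l$. For such a tuple put $\kappa:=\prod_{l=0}^qm_l!\,|K_l|$, and for $\bc\in(0,\infty)^{q+1}$ and $x\in L$ define
\[
R(\bc,x):=\bigvee_{l=0}^qc_l^{-1}\iota_l(K_l-x)\in\calK(\RR^d),\qquad Z(\bc):=\frac{n!\,d!}{\kappa}\,\bc^{\bmm}\int_L|R(\bc,x)|\d x.
\]
The function $Z$ is positive, continuous, and homogeneous of degree $n$. The first lemma corresponds to \eqref{eq:FKQ} and \eqref{eq:FKR}; its proof follows \cite{Colesanti} and \cite[\S3]{AEFO}.

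\begin{lemma}\label{lem:trivial}
For every admissible tuple, $Z(\bc)\leq\|\bc\|^n$.
\end{lemma}

\begin{proof}
Fix $x\in L$ and write $R=R(\bc,x)$. Any $z$ with $\|z\|_R<\infty$ can be written as $z=\sum_l\iota_ly_l$ with $\sum_lc_l\|y_l\|_{K_l-x}\leq\|z\|_R$. Since $L\subset K_l$, we get
\[
\sum_{l=0}^qc_l\|y_l+w\|_{K_l-x}\leq\|z\|_R+\|\bc\|\,\|w\|_{L-x},\qquad w\in\RR^n.
\]
As $w$ varies, $(y_0+w,\dots,y_q+w)$ runs through $T^{-1}(\RR^n\times\{z\})$. Thus Fubini's theorem and \eqref{eq:gauge} give $\kappa\,\bc^{-\bmm}\geq d!\,|R|\cdot n!\,|L|\,\|\bc\|^{-n}$. Integrating over $x\in L$ proves the claim.
\end{proof}

The main result of this section is the following.

\begin{prop}\label{prop:key}
For every admissible tuple, the function $f(\bsi):=\log Z(e^{\bsi})$ is convex on $\RR^{q+1}$ and nondecreasing in each variable. Moreover, for every $\ba\in\RR^{q+1}$,
\begin{equation}\label{eq:key}
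\int_{\RR^{q+1}}\exp\Big(f(\ba-\bs)+2\langle\nabla f(\ba-\bs),\bs\rangle+\sum_{l=0}^q\big(a_l+s_l-e^{a_l+s_l}\big)\Big)\d\bs\leq n!.
\end{equation}
\end{prop}

The gradient of a convex function exists almost everywhere, so the integral makes sense. By monotonicity and homogeneity, the partial derivatives of $f$ are nonnegative and add up to $n$. In particular, $f$ is Lipschitz.

\subsection{Generic polytopes}

Suppose that $K_l=\conv\calV_l$ for finite sets $\calV_l\subset\RR^{m_l}$, and that $L\subset\inter K_l$ for all $l$. Let $\calV$ be the disjoint union of the $\calV_l$, and write $l(v)=l$ for $v\in\calV_l$. Then $R(\bc,x)$ contains the origin in its interior and is the convex hull of the points
\[
z_v(\bc,x):=c_{l(v)}^{-1}\,\iota_{l(v)}(v-x),\qquad v\in\calV.
\]
We say that $(\bc,x)$ is \emph{regular} if there is no $\xi\in\RR^d$ such that $\langle\xi,z_v(\bc,x)\rangle=1$ for more than $d$ elements $v\in\calV$. A tuple of this polytopal form is \emph{generic} if almost every $(\bc,x)\in(0,\infty)^{q+1}\times L$ is regular.

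\begin{lemma}\label{lem:generic}
Every admissible tuple is a Hausdorff limit of generic tuples with the same $L$.
\end{lemma}

\begin{proof}
Approximate each $K_l$ by a polytope containing $L$ in its interior. This containment survives small perturbations of the vertices. Regard the vertices together as a variable point $\omega\in\RR^M$. It suffices to show that, for almost every $\omega$, almost every $(\bc,x)$ is regular.

Fix $(\bc,x)$ and a set $B$ of $d+1$ vertex labels, and consider the equations
\[
\langle\xi,\iota_{l(v)}(v-x)\rangle=c_{l(v)},\qquad v\in B,
\]
for $(\xi,\omega)\in\RR^d\times\RR^M$. At any solution, the equation labeled $v$ has nonzero gradient in the variable $v$, because $c_{l(v)}\neq0$. The other equations do not involve this variable. Hence the solutions form a smooth manifold of dimension $M-1$ (or the empty set), whose projection to $\RR^M$ is a null set. So each $(\bc,x)$ is regular for almost every $\omega$, and Fubini's theorem finishes the proof.
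\end{proof}

Fix a generic tuple. For a $d$-element set $B\subset\calV$ put $B_l:=B\cap\calV_l$ and
\[
D_B(x):=\big|\det\big(\iota_{l(v)}(v-x)\big)_{v\in B}\big|,\qquad\bj(B):=(m_l-\#B_l)_{l=0}^q.
\]
If $D_B(x)\neq0$, then $\#B_l\leq m_l$ for all $l$, and so $\bj(B)\in\calJ_q^n$. Let $\calB(\bc,x)$ be the family of those $B$ for which $D_B(x)\neq0$ and there is $\xi\in\RR^d$ with
\begin{equation}\label{eq:facet}
\langle\xi,z_v(\bc,x)\rangle=1\quad\text{for }v\in B,\qquad\langle\xi,z_v(\bc,x)\rangle<1\quad\text{for }v\in\calV\setminus B.
\end{equation}
The condition $B\in\calB(\bc,x)$ is open in $(\bc,x)$. Distinct members of $\calB(\bc,x)$ span distinct facets of $R(\bc,x)$, and every facet arises in this way if $(\bc,x)$ is regular. Define
\[
P_{\bc}(\bu):=\frac{n!}{\kappa}\int_L\sum_{B\in\calB(\bc,x)}D_B(x)\,\bu^{\bj(B)}\d x.
\]
This is a homogeneous polynomial in $\bu$ of degree $n$ with nonnegative coefficients.

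\begin{lemma}\label{lem:touch}
One has $P_{\bc}(\bu)\leq Z(\bu)$ for all $\bc,\bu\in(0,\infty)^{q+1}$, and $P_{\bc}(\bc)=Z(\bc)$ for almost every $\bc$.
\end{lemma}

\begin{proof}
For $B\in\calB(\bc,x)$, the simplex with vertices $0$ and $z_v(\bu,x)$, $v\in B$, lies in $R(\bu,x)$ and has volume $D_B(x)\bu^{\bj(B)-\bmm}/d!$. Each $z_v(\bu,x)$ is a positive multiple of $z_v(\bc,x)$. Hence these simplices lie in the cones over distinct facets of $R(\bc,x)$ and have disjoint interiors. If $\bu=\bc$ and $(\bc,x)$ is regular, they fill $R(\bc,x)$. Integrating over $x\in L$ gives both assertions.
\end{proof}

\subsection{An injection into a product of cones}

The next lemma is the geometric core of the argument.

\begin{lemma}\label{lem:injection}
For every generic tuple and every $\bb\in(0,\infty)^{q+1}$,
\[
\int_{(0,\infty)^{q+1}}P_{\bb/\bu}(\bu)\,e^{-\|\bu\|}\d\bu\leq n!.
\]
\end{lemma}

\begin{proof}
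For $y\in\RR^{m_l}$ write $\hat y:=(y,1)\in\RR^{m_l}\times\RR$, and let $h$ denote the last coordinate. The cones $C_l:=\{r\hat y:r\geq0,\ y\in K_l\}$ satisfy
\begin{equation}\label{eq:cones}
\int_{C_0\times\dots\times C_q}e^{-h(Y_0)-\dots-h(Y_q)}\d Y=\kappa.
\end{equation}
For each $d$-element set $B\subset\calV$ consider the open set
\[
U_B:=\big\{(\bu,x,\alpha)\in(0,\infty)^{q+1}\times\inter L\times(0,\infty)^B:B\in\calB(\bb/\bu,x)\big\},
\]
where the interior of $L$ is taken in $\RR^n$, and the map
\[
\Phi_B:U_B\to C_0\times\dots\times C_q,\qquad\Phi_B(\bu,x,\alpha):=\Big(u_l\Big(\hat x+\sum_{v\in B_l}\alpha_v\hat v\Big)\Big)_{l=0}^q.
\]
The source and the target both have dimension $q+1+n+d$.

First, we claim that the maps $\Phi_B$ have disjoint images. Suppose that
\[
\Phi_B(\bu,x,\alpha)=\Phi_{B'}(\bu',x',\alpha')=(Y_0,\dots,Y_q),
\]
and put $\bc:=\bb/\bu$ and $\bc':=\bb/\bu'$. Take $\xi$ as in \eqref{eq:facet} for $B\in\calB(\bc,x)$, and define linear functionals on $\RR^{m_l}\times\RR$ by
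\[
\eta_l(y,r):=c_lr-\langle\xi,\iota_l(y-rx)\rangle.
\]
For $v\in\calV_l$ we have $\eta_l(\hat v)\geq0$, with equality if and only if $v\in B$. Also $\eta_l(\hat x)=c_l$, and hence $\eta_l(Y_l)=u_lc_l=b_l$. Evaluating $\eta_l$ on the second expression for $Y_l$ and dividing by $u_l'$ gives
\[
c_l'=\eta_l(\hat x')+\sum_{v\in B_l'}\alpha_v'\eta_l(\hat v).
\]
By \eqref{eq:sumzero}, $\sum_l\eta_l(\hat x')=\|\bc\|$. Summing over $l$, we therefore obtain
\[
\|\bc'\|=\|\bc\|+\sum_{v\in B'}\alpha_v'\,\eta_{l(v)}(\hat v)\geq\|\bc\|.
\]
By symmetry also $\|\bc\|\geq\|\bc'\|$, so $\eta_{l(v)}(\hat v)=0$ for all $v\in B'$. Thus $B'\subset B$, and $B'=B$ because both sets have $d$ elements.

Second, we claim that each $\Phi_B$ is injective. In the situation above put $\gamma_l:=u_l/u_l'$ and $\beta_v:=\alpha_v'-\gamma_{l(v)}\alpha_v$ for $v\in B$. Comparing the two expressions for $Y_l$ gives $\sum_{v\in B_l}\beta_v\hat v=\gamma_l\hat x-\hat x'$, that is,
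\begin{equation}\label{eq:beta}
\sum_{v\in B_l}\beta_v=\gamma_l-1\qquad\text{and}\qquad\sum_{v\in B_l}\beta_v(v-x)=x-x'.
\end{equation}
Apply $\iota_l$ to the second equation and sum over $l$. By \eqref{eq:sumzero}, $\sum_{v\in B}\beta_v\iota_{l(v)}(v-x)=0$. Since $D_B(x)\neq0$, all $\beta_v$ vanish. Now \eqref{eq:beta} gives $\bu=\bu'$ and $x=x'$, and then $\alpha=\alpha'$.

Third, we compute the Jacobian of $\Phi_B$. Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. The Jacobi matrix has three kinds of columns:
\begin{itemize}
\item $\partial/\partial u_l$ equals $\hat x+\sum_{v\in B_l}\alpha_v\hat v$ in block $l$ and vanishes elsewhere;
\item $\partial/\partial x_i$ equals $u_l(e_i,0)$ in block $l$, for every $l$;
\item $\partial/\partial\alpha_v$ equals $u_{l(v)}\hat v$ in block $l(v)$ and vanishes elsewhere.
\end{itemize}
Column operations turn the columns of the first kind into $\hat x$, and then those of the third kind into $u_{l(v)}(v-x,0)$. After this, the $q+1$ rows given by the coordinates $h$ consist of an identity matrix in the columns of the first kind and zeros elsewhere. Delete these rows and columns, take the factor $u_l$ out of the remaining $m_l$ rows of block $l$, and apply $T$. The columns become $(e_i,0)$ and $(*,\iota_{l(v)}(v-x))$. Hence the Jacobian has absolute value $\bu^{\bmm}D_B(x)$.

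Finally, $\sum_lh(Y_l)=\|\bu\|+\sum_{v\in B}u_{l(v)}\alpha_v$ for $Y=\Phi_B(\bu,x,\alpha)$. We change variables in \eqref{eq:cones} on each image and integrate in $\alpha$, which contributes the factor $\prod_lu_l^{-\#B_l}$. This yields
\[
\kappa\geq\int_{(0,\infty)^{q+1}}\int_L\sum_{B\in\calB(\bb/\bu,x)}D_B(x)\,\bu^{\bj(B)}e^{-\|\bu\|}\d x\d\bu,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Assume first that the tuple is generic. For each $\bc$ with $P_{\bc}(\bc)=Z(\bc)$, the function $g_{\bc}(\bsi):=\log P_{\bc}(e^{\bsi})$ is smooth, convex, and nondecreasing in each variable. By Lemma \ref{lem:touch}, $g_{\bc}\leq f$, with equality at $\log\bc$. The supremum of these functions is finite and convex, hence continuous, and it agrees with the continuous function $f$ on a dense set. So it equals $f$, and $f$ is convex and nondecreasing in each variable.

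For almost every $\bsi$, the function $f$ is differentiable at $\bsi$ and is touched there from below by $g_{\bc}$, where $\bc=e^{\bsi}$. Then $\nabla g_{\bc}(\bsi)=\nabla f(\bsi)$, and convexity of $g_{\bc}$ gives
\[
\log P_{\bc}(e^{\bsi+2\bs})\geq f(\bsi)+2\langle\nabla f(\bsi),\bs\rangle,\qquad\bs\in\RR^{q+1}.
\]
Now take $\bb=e^{2\ba}$ in Lemma \ref{lem:injection}, substitute $\bu=e^{\ba+\bs}$, and use the last inequality with $\bsi=\ba-\bs$. This proves \eqref{eq:key}.

For a general admissible tuple, choose generic tuples converging to it by Lemma \ref{lem:generic}. The corresponding functions $f_k$ converge to $f$ pointwise, so $f$ is convex and nondecreasing in each variable. By \cite[Theorem 24.5]{Rockafellar}, $\nabla f_k\to\nabla f$ at every point where $f$ and all $f_k$ are differentiable, hence almost everywhere. Fatou's lemma gives \eqref{eq:key}.
\end{proof}

\section{Volume bounds for the unbalanced join of $-\Delta_pK$ and $K^p$}

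In this section we prove Theorems \ref{thm:main1} and \ref{thm:main2} by applying Proposition \ref{prop:key} with $q=1$. We write
\[
N:=n+1,\qquad F(\sigma):=\log Z(1,e^\sigma),\qquad\lambda(\sigma):=\log(1+e^\sigma).
\]
The function $F$ is convex, with slopes in $[0,n]$. For $t=e^\sigma/(1+e^\sigma)$ we have
\begin{equation}\label{eq:logit}
\log Z(1-t,t)=F(\sigma)-n\lambda(\sigma)\qquad\text{and}\qquad\log\big(t(1-t)\big)=\sigma-2\lambda(\sigma).
\end{equation}

\begin{lemma}\label{lem:1D}
For every $a\in\RR$,
\[
N\int_\RR\exp\big(F(a-s)+2sF'(a-s)+a+s-(N+1)\lambda(a+s)\big)\d s\leq1.
\]
\end{lemma}

\begin{proof}
By homogeneity, $f(\sigma_0,\sigma_1)=n\sigma_0+F(\sigma_1-\sigma_0)$. For $\ba=(0,a)$ and $\bs=(r,r+s)$, the exponent in \eqref{eq:key} is therefore
\[
F(a-s)+2sF'(a-s)+a+s+(n+2)r-e^r(1+e^{a+s}).
\]
It remains to use $\int_\RR\exp\big((n+2)r-Ae^r\big)\d r=(n+1)!\,A^{-n-2}$ for $A>0$.
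\end{proof}

\begin{prop}\label{prop:sqrt}
For every admissible tuple with $q=1$ and every $t\in(0,1)$,
\[
Z(1-t,t)\leq\frac1{\sqrt{Nt(1-t)}}.
\]
\end{prop}

\begin{proof}
Regard $M:=Z(1-t,t)\sqrt{Nt(1-t)}$ as a function of $\sigma=\log\frac t{1-t}$. By \eqref{eq:logit},
\[
\log M(\sigma)=F(\sigma)+\frac\sigma2-N\lambda(\sigma)+\frac12\log N.
\]
By Lemma \ref{lem:trivial}, $Z(1-t,t)\leq1$. So $M$ tends to $0$ at $\pm\infty$ and attains its maximum at some $a\in\RR$. Let $t$ correspond to $a$, and put $\nu:=Nt(1-t)$. We must show that $M(a)\leq1$. This is clear if $\nu\leq1$, so assume $\nu>1$. Since $\nu\leq N/4$, we then have $N\geq5$.

Consider the even functions
\[
\varphi(s):=\frac{F(a+s)+F(a-s)}2-F(a),\qquad\Lambda(s):=\frac{\lambda(a+s)+\lambda(a-s)}2-\lambda(a).
\]
A direct computation gives $\Lambda(s)=\frac12\log\big(1+2t(1-t)(\cosh s-1)\big)$. Convexity of $F$ and the inequalities $M(a\pm s)\leq M(a)$ imply
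\[
0\leq\varphi(s)\leq N\Lambda(s)\leq\nu(\cosh s-1).
\]
Let $G$ be a standard Gaussian variable and put $s:=G/\sqrt{5\nu}$. As $\nu>1$, a comparison of power series shows that
\begin{equation}\label{eq:H}
0\leq\varphi(s)\leq N\Lambda(s)\leq H:=\cosh(G/\sqrt5)-1.
\end{equation}

We now apply \eqref{eq:gibbs} to the integral in Lemma \ref{lem:1D}. By symmetry of $s$ and Gaussian integration by parts,
\[
\EE F(a-s)=F(a)+\EE\varphi(s),\qquad\EE\big[sF'(a-s)\big]=-\EE\big[(G^2-1)\varphi(s)\big],
\]
and $\EE\lambda(a+s)=\lambda(a)+\EE\Lambda(s)$. Moreover, by \eqref{eq:logit},
\[
\log N+F(a)+a-(N+1)\lambda(a)=\log M(a)+\frac12\log\nu.
\]
Hence \eqref{eq:gibbs} yields
\[
\log M(a)+\frac12\log\frac{2\pi e}5\leq\EE\big[(2G^2-3)\varphi(s)\big]+(N+1)\,\EE\Lambda(s).
\]
Write $y_+:=\max\{y,0\}$. By \eqref{eq:H} and $\frac{N+1}N\leq\frac65$, the right-hand side is at most
\[
\EE\Big[\Big((2G^2-3)_++\frac65\Big)H\Big]=\EE\Big[\Big(2G^2-\frac95\Big)H\Big]+\EE\big[(3-2G^2)_+H\big].
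\]
Since $\EE\cosh(G/\sqrt5)=e^{1/10}$ and $\EE[G^2\cosh(G/\sqrt5)]=\frac65e^{1/10}$, the first term equals $\frac35e^{1/10}-\frac15$. The quotient $H/G^2$ increases with $|G|$ and is less than $0.103<\frac19$ at $G^2=\frac32$. Thus $(3-2G^2)_+H\leq\frac19G^2(3-2G^2)_+\leq\frac18$. Altogether,
\[
\log M(a)\leq\frac35e^{1/10}-\frac15+\frac18-\frac12\log\frac{2\pi e}5<0.59-0.61<0.\qedhere
\]
\end{proof}

Convexity of $F$ allows us to compare this bound with the largest binomial term for all $t$, including those close to $0$ or $1$.

\begin{prop}\label{prop:max}
For every admissible tuple with $q=1$ and every $t\in(0,1)$,
\[
Z(1-t,t)\leq2\sqrt2\max_{0\leq j\leq n}\binom njt^j(1-t)^{n-j}.
\]
\end{prop}

\begin{proof}
Put $g(\sigma):=\log\max_j\binom nje^{j\sigma}$. By \eqref{eq:logit}, the claim is $F-g\leq\log(2\sqrt2)$. The function $g$ is piecewise affine with breakpoints $\sigma_k:=\log\frac k{N-k}$, $k=1,\dots,n$. Its slope is $0$ to the left of $\sigma_1$ and $n$ to the right of $\sigma_n$. Since $F$ is convex with slopes in $[0,n]$, the difference $F-g$ attains its maximum at some $\sigma_k$. It therefore suffices to treat $t=k/N$ with $1\leq k\leq n$. In this case \eqref{eq:binom} gives
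\[
\binom nkt^k(1-t)^{n-k}=\binom Nkt^k(1-t)^{N-k}\geq\frac1{2\sqrt2\,\sqrt{Nt(1-t)}},
\]
and the claim follows from Proposition \ref{prop:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The linear map $A(x_1,\dots,x_p):=(x_1,x_2-x_1,\dots,x_p-x_1)$ preserves volume and sends $\Delta_px$ to $(x,0,\dots,0)$. Hence $L=K_0:=K$ and $K_1:=A(K^p)$ form an admissible tuple with $q=1$ and $d=m_1=np$. For $\bc=(\frac1t,\frac1{1-t})$ we have $R(\bc,x)=A(Q_{p,t,K-x})$, and so
\[
\frac{Z(1-t,t)}{t^n(1-t)^n}=Z(\bc)=\frac1{t^n(1-t)^{np}|K|^{p+1}}\int_K|Q_{p,t,K-x}|\d x.
\]
In other words,
\begin{equation}\label{eq:QZ}
\frac1{|K|}\int_K|Q_{p,t,K-x}|\d x=(1-t)^{n(p-1)}|K|^p\,Z(1-t,t).
\end{equation}
Now \eqref{eq:main1} follows from Proposition \ref{prop:sqrt}.

The body $Q_{p,t,K-x}$ is a translate of $(1-t)K^p\vee(\Delta_px-t\Delta_pK)$. By Lemma \ref{lem:convex}, its volume is convex in $x$. If $K$ is centered, Jensen's inequality thus gives
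\begin{equation}\label{eq:centroid}
|Q_{p,t,K}|\leq\frac1{|K|}\int_K|Q_{p,t,K-x}|\d x,
\end{equation}
which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For $t\in(0,1)$, the first inequality follows from \eqref{eq:centroid}, \eqref{eq:QZ}, and Proposition \ref{prop:max}. It extends to $t\in\{0,1\}$ by continuity. The second inequality is contained in Lemma \ref{lem:simplex}.
\end{proof}

\section{Volume bounds for the unbalanced join of $-\Delta_pK$ and $\iota_1K,\dots,\iota_pK$}

It remains to prove Theorem \ref{thm:main3}. We again use a maximum principle, now for arbitrary $q$. Instead of integrating by parts, we estimate the gradient in \eqref{eq:key} by a difference quotient, so that the computation factorizes over the coordinates.

\begin{lemma}\label{lem:product}
For every admissible tuple and every $\bc\in(0,\infty)^{q+1}$,
\[
Z(\bc)\leq e^{0.3(q+1)}\,n!\prod_{l=0}^q\frac{e^{c_l}}{\sqrt{c_l}}.
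\]
\end{lemma}

\begin{proof}
Put $M(\bc):=Z(\bc)\prod_l\sqrt{c_l}\,e^{-c_l}$. By Lemma \ref{lem:trivial}, $M$ tends to $0$ at infinity and at the boundary of the orthant. Hence it attains its maximum at some $\bc=e^{\ba}$. The function $Z$ is nondecreasing in each variable, and $\sqrt r\,e^{-r}$ is strictly increasing on $(0,\frac12]$. Consequently, $c_l\geq\frac12$ for all $l$.

For all $\bs\in\RR^{q+1}$, maximality gives
\begin{equation}\label{eq:upper}
f(\ba+\bs)\leq f(\ba)+\sum_{l=0}^q\Big(c_l(e^{s_l}-1)-\frac{s_l}2\Big).
\end{equation}
By convexity, $\langle\nabla f(\ba-\bs),\bs\rangle\geq f(\ba-\bs)-f(\ba-2\bs)$ wherever the gradient exists. So
\[
f(\ba-\bs)+2\langle\nabla f(\ba-\bs),\bs\rangle\geq3f(\ba-\bs)-2f(\ba-2\bs).
\]
Now let the $s_l$ be independent centered Gaussian variables of variances $\frac1{9c_l}$. Then $\EE f(\ba-\bs)\geq f(\ba)$ by Jensen's inequality, while \eqref{eq:upper} gives
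\[
\EE f(\ba-2\bs)\leq f(\ba)+\sum_{l=0}^qc_l\big(e^{2/(9c_l)}-1\big).
\]
Furthermore, $\EE\big[a_l+s_l-e^{a_l+s_l}\big]=\log c_l-c_le^{1/(18c_l)}$. Applying \eqref{eq:gibbs} to the integral in \eqref{eq:key}, we arrive at
\[
\log n!\geq\log M(\bc)-\sum_{l=0}^q\Big(2c_l\big(e^{2/(9c_l)}-1\big)+c_l\big(e^{1/(18c_l)}-1\big)-\frac12\log\frac{2\pi e}9\Big).
\]
For $\beta>0$, the function $r\mapsto r(e^{\beta/r}-1)$ is decreasing. Since $c_l\geq\frac12$, each summand is at most
\[
\big(e^{4/9}-1\big)+\frac12\big(e^{1/9}-1\big)-\frac12\log\frac{2\pi e}9<0.62-0.32=0.3.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:multi}
For every admissible tuple and every $\bc\in(0,\infty)^{q+1}$,
\[
Z(\bc)\leq4^{q+1}\max_{\bj\in\calJ_q^n}\binom n{\bj}\bc^{\bj}.
\]
\end{prop}

\begin{proof}
Let $\bj$ attain the maximum. Moving one unit from $j_l$ to $j_k$ cannot increase the value, so $c_k/(j_k+1)\leq c_l/j_l$ for all $k$ and all $l$ with $j_l\geq1$. Both sides of the claim are homogeneous of degree $n$, and we may rescale $\bc$ so that $\max_kc_k/(j_k+1)=1$. Then $j_l\leq c_l\leq j_l+1$ for every $l$.

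Put $c_l':=\max\{c_l,1\}$. We claim that
\begin{equation}\label{eq:factor}
\frac{e^{c_l'}}{\sqrt{c_l'}}\leq e\,\frac{c_l^{j_l}}{j_l!}.
\end{equation}
If $j_l=0$, then $c_l'=1$ and both sides equal $e$. If $j_l\geq1$, then $c_l'=c_l$. The function $r\mapsto j_l!\,e^rr^{-j_l-1/2}$ is log-convex, and at both endpoints $k\in\{j_l,j_l+1\}$ it takes the value $k!\,e^kk^{-k-1/2}$. So \eqref{eq:factor} follows from \eqref{eq:stirling}.

Monotonicity of $Z$, Lemma \ref{lem:product}, and \eqref{eq:factor} now give
\[
Z(\bc)\leq Z(\bc')\leq e^{1.3(q+1)}\binom n{\bj}\bc^{\bj},
\]
and $e^{1.3}<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By continuity we may assume that all $t_l$ are positive. Take $q=p$, $m_l=n$, and $L=K_0=\dots=K_p=K$. Then $\iota_0=-\Delta_p$, $d=np$, and $\kappa=(n!\,|K|)^{p+1}$. For $\bc=(t_0^{-1},\dots,t_p^{-1})$ we have $R(\bc,x)=R_{p,\bt,K-x}$, and therefore
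\[
\frac1{|K|}\int_K|R_{p,\bt,K-x}|\d x=\frac{(n!)^p}{(np)!}\,|K|^p\,Z(\bc)\prod_{l=0}^pt_l^n.
\]
Proposition \ref{prop:multi} yields \eqref{eq:main3}. Some $x\in K$ does at least as well as the average, so the last assertion follows from Lemma \ref{lem:simplex}.
\end{proof}

\begin{rem}\label{rem:limit}
A uniformly random origin does not suffice for the sharp conjectures. Let $p=1$ and $t=\frac12$. The convex function $x\mapsto|(S_n-x)\vee(x-S_n)|$ is invariant under the affine symmetries of $S_n$, so it is minimal at the centroid, where it equals $\binom n{\lfloor n/2\rfloor}|S_n|$. At a vertex it equals $2^n|S_n|$. Its average over $S_n$ is thus strictly larger than the bound in \eqref{eq:FR}. A proof of Conjecture \ref{con:Q} or \ref{con:R} with constant $1$ would have to select the origin more precisely.
\end{rem}

\end{document}
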